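\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[An improved bound for the average class number]{An improved bound for the average class number of indefinite binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E41 (11D09, 11R11, 11R27, 11R29)}

\begin{abstract}
We show that the class numbers of primitive indefinite binary quadratic forms of nonsquare discriminant $D<X$ add up to $O(X^{3/2}/(\log X)^{1.543})$.
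The best previous bound, due to Diao, has exponent $3/2$ on the logarithm.
We also reach the exponent $2$ for the mean weighted by $2^{\omega(D)}$, and the exponent $3/2$ in every interval whose length is a fixed power of $X$.
The proofs rest on two lower bounds for fundamental solutions of Pell's equation.
One comes from extracting roots of products of units in multiquadratic fields, and the other from a determinant in short intervals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Average of class numbers}

Denote by $\mathcal D$ the set of nonsquare discriminants $D>0$, so that $D\equiv0,1\pmod4$.
Let $h^+(D)$ count the proper equivalence classes of primitive integral binary quadratic forms of discriminant $D$.
This paper is concerned with upper bounds for
\[
 S^+(X)=\sum_{\substack{D\in\mathcal D\\D<X}}h^+(D).
\]
A real quadratic field $K$ of discriminant $D_K$ has class number $h(K)\leq h^+(D_K)$, so any such bound also applies to fields.

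For a nonsquare integer $D>0$, let $\varepsilon_D=t+u\sqrt D$ come from the least solution of $t^2-Du^2=1$ in positive integers, and put $R_D=\log\varepsilon_D$.
The number $\varepsilon_D$ is at most the cube of the least totally positive unit greater than $1$ in the order of discriminant $D$.
Dirichlet's class number formula therefore gives
\begin{equation}\label{e:class}
 h^+(D)\leq\frac{3\sqrt D\,L(1,\chi_D)}{R_D},\qquad D\in\mathcal D,
\end{equation}
where $\chi_D$ is the Kronecker symbol (see~\cite[Lemma~8.2]{diao}).

The trivial bound $R_D>\frac12\log D$ and Siegel's mean value theorem~\cite{siegel} lead to $S^+(X)\ll X^{3/2}/\log X$.
Hooley's heuristics~\cite{hooley} suggest that the true order is $X(\log X)^2$.
The order of magnitude of the upper bound was lowered only recently, when Diao~\cite[Theorem~1.1]{diao} proved
\begin{equation}\label{e:diao}
 S^+(X)\ll\frac{X^{3/2}\sqrt{\log\log X}}{(\log X)^{3/2}}.
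\end{equation}
We save a further power of $\log X$.
The exponent involves the constant
\[
 \delta=1-\frac{1+\log\log2}{\log2}=0.08607\ldots
\]
from the multiplication table problem.

\begin{theorem}\label{T:main}
For $X\geq3$, we have
\[
 \sum_{0<D_K<X}h(K)\leq S^+(X)\ll\frac{X^{3/2}(\log\log X)^3}{(\log X)^{(3+\delta)/2}},
 \qquad \frac{3+\delta}2=1.54303\ldots.
\]
\end{theorem}

\subsection{Weighted averages and short intervals}

The saving grows when discriminants with many prime factors receive more weight.
Let $\omega(D)$ be the number of distinct primes dividing $D$.

\begin{theorem}\label{T:weighted}
For $X\geq3$, we have
\[
 \sum_{\substack{D\in\mathcal D\\D<X}}2^{\omega(D)}h^+(D)\ll\frac{X^{3/2}(\log\log X)^6}{\log X}.
\]
\end{theorem}

The total weight has order $X\log X$.
Thus the weighted mean of $h^+(D)$ is at most $X^{1/2}(\log X)^{-2+o(1)}$.

In another direction, the exponent in~\eqref{e:diao} holds in every interval whose length is a power of $X$.

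\begin{theorem}\label{T:short}
Fix $0<\nu\leq1$.
For $X\geq3$ and $X^\nu\leq H\leq X$, we have
\[
 \sum_{\substack{D\in\mathcal D\\X<D\leq X+H}}h^+(D)\ll_\nu\frac{HX^{1/2}(\log\log X)^2}{(\log X)^{3/2}}.
\]
\end{theorem}

\subsection{Size of fundamental solutions}

By~\eqref{e:class}, these results require lower bounds for $R_D$ with few exceptions.
The inequality $\varepsilon_D>D^\theta$ was shown to hold for almost all $D$ by Hooley~\cite{hooley} when $\theta<3/2$, by Fouvry and Jouve~\cite{fj} when $\theta<7/4$, and by Reuss~\cite{reuss} when $\theta<3$.
Diao~\cite[Theorem~1.3]{diao} proved that it fails for only $O(X^{1-c/\theta^2})$ values $D<X$, for some $c>0$ and all $3\leq\theta\leq c\sqrt{\log X/\log\log X}$.

We prove two lower bounds.
The first depends on the factorization of $D$.
For $X<D\leq2X$, let $m(D)$ be the largest integer $m\geq0$ for which there are primes $q_1<\dots<q_m$ with
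\begin{equation}\label{e:chain}
 q_j\parallel D,\qquad \log q_j\geq2^j(\log\log X)^3,\qquad 1\leq j\leq m.
\end{equation}

\begin{theorem}\label{T:many}
For large $X$, all but $O(X/(\log X)^{10})$ nonsquare integers $D\in(X,2X]$ satisfy
\[
 R_D\geq\frac{2^{m(D)}\log X}{200\log\log X}.
\]
\end{theorem}

The second has almost the same size as Diao's, but holds in very short intervals.

\begin{theorem}\label{T:local}
There are absolute constants $c,C>0$ with the following property.
If $X$ is large and $\exp(C(\log\log X)^2)\leq H\leq X$, then all but $O(H/(\log X)^{10})$ nonsquare integers $D\in(X,X+H]$ satisfy
\[
 R_D\geq\frac{c(\log X)^{3/2}}{\log\log X}.
\]
\end{theorem}

Some restriction on $H$ is necessary.
Cherubini, Fazzari, Granville, Kala and Yatsyna~\cite[Section~2]{cfgky} observed that $\varepsilon_D\leq5D$ for $D=\operatorname{lcm}(1,\dots,k)^2+j$ and $1\leq j\leq k$.
Hence the conclusion can fail when $H$ has order $\log X$.

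\subsection*{Notation}

From now on $X$ is sufficiently large and $\LL=\log\log X$.
The letter $p$ is reserved for primes, $v_p$ is the $p$-adic valuation, and $p\parallel n$ means $v_p(n)=1$.
Implied constants are absolute unless a subscript indicates otherwise.

\section{Overview of the proof}

\subsection{Cubes of discriminants}

A dense set of integers with many prime factors contains a multiplicative cube
\[
 D_x=w\,p_{1,x_1}\cdots p_{r,x_r},\qquad x\in\{0,1\}^r.
\]
By the pigeonhole principle, we can arrange that the $R_{D_x}$ are all close to one number $R$, and that the units $\varepsilon_{D_x}$ share a short list of Galois invariants.
We show that $\prod_x\varepsilon_{D_x}$ is then the $2^{r-1}$-th power of a unit $\eta$ in a field of degree $2^{r+1}$.
One conjugate of $\eta$ has size about $e^{2R}$, one has size about $e^{-2R}$, and the rest have order $1$.
A large prime $P\parallel w$ divides $(\eta-\eta^{-1})^2$.
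Taking norms gives $R\gg2^r\log P$, which leads to Theorem~\ref{T:many}.

Several earlier ideas enter here.
It is classical that the units of a multiquadratic field arise from quadratic units by repeatedly taking square roots of products (see Wada~\cite{wada}).
Summing cocycles over a cube of quadratic twists, and finding suitable cubes combinatorially, are central to Smith's work~\cite{smith} on class groups and Selmer groups.
Congruences at ramified primes were used to bound heights in abelian extensions by Amoroso and Dvornicich~\cite{ad}.

\subsection{Short intervals}

Theorem~\ref{T:local} uses the approximate determinant method of Heath-Brown~\cite{hb}, which Reuss~\cite{reuss} applied to Pell's equation.
We take from Diao~\cite[Section~4]{diao} the shape of the auxiliary polynomial: to treat $\varepsilon_D\leq X^\theta$, it should be linear in the large variables and have degree of order $\theta^2$ in the small ones.
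We apply this directly to $(t,u,D)$, without first factoring $t^2-1$.
The determinant then becomes a sum of Vandermonde determinants.
On the resulting curve, a nonconstant polynomial in $D$ has all its prime factors in a small fixed set, and an elementary argument shows that this is rare.
The proof does not use the counting results of~\cite{diao}.

\subsection{Combining the bounds}

Apart from factors of $\LL$, the two theorems say that $R_D/\log X$ is usually at least
\begin{equation}\label{e:max}
 \max\bigl(2^{m(D)},\sqrt{\log X}\bigr).
\end{equation}
The mean of $2^{-m(D)}$ is about $(\log X)^{-1/2}$, so neither term alone improves~\eqref{e:diao}.
However, that mean is carried by integers with about $\LL/2$ prime factors, and for these the second term is much larger.
The two terms meet at about $\LL/\log4$ prime factors.
Such integers have density $(\log X)^{-\delta/2+o(1)}$, which explains the saving in Theorem~\ref{T:main}.

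If the maximum in~\eqref{e:max} could be replaced by the product, the exponent in Theorem~\ref{T:main} would become $2$.
We have not been able to prove this, and we obtain no saving of a power of $X$.

\section{Prerequisites}

\subsection{Class numbers}

Granville and Soundararajan~\cite[Proposition~2.2]{gs} proved that, for fixed $A\geq1$, all but $Q^{2/A+o(1)}$ primitive characters $\chi$ of conductor at most $Q$ satisfy
\begin{equation}\label{e:gs}
 L(1,\chi)=(1+o(1))\prod_{p\leq(\log Q)^A}\Bigl(1-\frac{\chi(p)}p\Bigr)^{-1}.
\end{equation}

\begin{lemma}\label{L:class}
Fix $0<\nu\leq1$ and let $X^\nu\leq H\leq X$.
Every $D\in\mathcal D\cap(X,X+H]$ satisfies $h^+(D)\ll X^{1/2}$.
All but $O_\nu(HX^{-\nu/4})$ of them satisfy
\[
 h^+(D)\ll_\nu X^{1/2}\LL/R_D.
\]
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{e:class}, since $L(1,\chi_D)\ll\log D\ll R_D$.

For the second, write $D=D_0f^2$ with $D_0$ fundamental, and take $Q=2X$ and $A=10/\nu$.
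Then~\eqref{e:gs} fails for $O_\nu(X^{\nu/4})$ characters $\chi_{D_0}$.
Each $D_0$ gives at most $1+HX^{-1/2}$ values of $D$ in the interval, so these characters account for $O_\nu(HX^{-\nu/4})$ discriminants.
For the others, use
\[
 L(1,\chi_D)=L(1,\chi_{D_0})\prod_{p\mid f}\Bigl(1-\frac{\chi_{D_0}(p)}p\Bigr).
\]
The factors with $p\leq(\log Q)^A$ cancel factors in~\eqref{e:gs}.
There are $O(\log X)$ further factors, and their product is $O(1)$.
Mertens' theorem gives $L(1,\chi_D)\ll_\nu\LL$, and~\eqref{e:class} finishes the proof.
\end{proof}

\subsection{Multiplicative functions}

If $f$ is multiplicative and takes values in $[0,4]$ on prime powers, then~\cite[Theorem~01]{ht} implies
\begin{equation}\label{e:ht}
 \sum_{n\leq2X}f(n)\ll\frac X{\log X}\exp\Bigl(\sum_{p\leq2X}\frac{f(p)}p\Bigr).
\end{equation}
Call an integer $D\in(X,2X]$ \emph{regular} if $\omega(D)\leq20\LL$ and its largest prime factor $P$ satisfies $P>X^{1/(20\LL)}$ and $P\parallel D$.

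\begin{lemma}\label{L:regular}
All but $O(X/(\log X)^{10})$ integers in $(X,2X]$ are regular.
\end{lemma}

\begin{proof}
By~\eqref{e:ht} with $f=2^\omega$, there are $O(2^{-20\LL}X\log X)$ integers with $\omega(D)>20\LL$.
For $x\geq y\geq2$, the number of $n\leq x$ with no prime factor above $y$ is $O(x\exp(-\log x/(2\log y)))$, by~\cite[Theorem~III.5.1]{tenenbaum}.
This deals with $P\leq X^{1/(20\LL)}$.
Finally, $O(X^{1-1/(20\LL)})$ integers are divisible by the square of a larger prime.
\end{proof}

\begin{lemma}\label{L:mean}
Put $\lambda=1/\log4$.
Then
\[
 \sum_{X<D\leq2X}\lambda^{m(D)}\ll X\Bigl(\frac{\LL^3}{\log X}\Bigr)^{1-\lambda},
 \qquad
 \sum_{X<D\leq2X}2^{\omega(D)-m(D)}\ll X\LL^4.
\]
\end{lemma}

\begin{proof}
Let $\omega_i(D)$ count the primes $p\parallel D$ with $\log p\geq2^{i+1}\LL^3$.
Write $m=m(D)$, and note that $m\leq2\LL$ by~\eqref{e:chain}.
Suppose that $\omega_i(D)\geq m+1-i$ for all $0\leq i\leq m$.
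Then the $m+1$ largest primes $p\parallel D$ satisfy~\eqref{e:chain}, contrary to the maximality of $m$.
Hence $m\geq i+\omega_i(D)$ for some $0\leq i\leq2\LL$.

Let $z\in\{1,2\}$ and $0<y\leq1$.
Applying~\eqref{e:ht} to $z^{\omega(n)}y^{\omega_i(n)}$ for each $i$, we obtain
\begin{align*}
 \sum_{X<D\leq2X}z^{\omega(D)}y^{m(D)}
 &\leq\sum_{0\leq i\leq2\LL}y^i\sum_{n\leq2X}z^{\omega(n)}y^{\omega_i(n)}\\
 &\ll X(\log X)^{zy-1}\LL^{3z(1-y)}\sum_{0\leq i\leq2\LL}\bigl(y\,2^{z(1-y)}\bigr)^i.
\end{align*}
For $(z,y)=(1,\lambda)$, the last sum has ratio $\lambda2^{1-\lambda}<0.88$ and is bounded.
For $(z,y)=(2,\frac12)$, it has ratio $1$ and is $O(\LL)$.
\end{proof}

\subsection{Cubes in dense sets}

We need Erd\H{o}s's box theorem~\cite{erdos} with sides of unequal size.

\begin{lemma}\label{L:box}
Let $0<\beta\leq1$, and let $A_1,\dots,A_r,W$ be nonempty finite sets with $\#A_j\geq(2/\beta)^{2^{j-1}}$.
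Any subset $\mathcal A\subseteq A_1\times\dots\times A_r\times W$ of density at least $\beta$ contains a set $B_1\times\dots\times B_r\times\{w\}$ with every $\#B_j=2$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear.
For $y\in A_2\times\dots\times A_r\times W$, let $n(y)$ count the $a\in A_1$ with $(a,y)\in\mathcal A$.
The mean of $n(y)$ is at least $\beta\,\#A_1\geq2$.
By convexity, the mean of $n(y)(n(y)-1)$ is at least $\frac12(\beta\,\#A_1)^2$.
Thus there are $a\ne a'$ such that the $y$ with $(a,y),(a',y)\in\mathcal A$ have density at least $\beta'=\beta^2/2$.
Since $2/\beta'=(2/\beta)^2$, the induction hypothesis applies to this set of $y$.
\end{proof}

\subsection{Polynomial values with restricted prime factors}

The following estimate is uniform in the coefficients of the polynomial and in the position of the interval.

\begin{lemma}\label{L:values}
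Let $f\in\ZZ[T]$ have degree $d\geq1$, let $\mathcal P$ be a set of at most $s$ primes, where $s\geq1$, and let $I$ be a set of at most $Y$ consecutive integers, where $Y\geq2$.
The number of $n\in I$ for which $f(n)$ is nonzero and has all its prime factors in $\mathcal P$ is
\[
 \ll dsY\exp\bigl(-\tfrac13\sqrt{\log Y}\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is primitive, $I$ is nonempty and $Y$ is large.
Let $p\in\mathcal P$.
By Gauss's lemma, we can write $f=\ell_{p,1}\cdots\ell_{p,d}$ over $\overline{\QQ}_p$, where each factor has the form $\ell=\beta T-\alpha$ with $\min(v_p(\alpha),v_p(\beta))=0$.
Choose $a_{p,i}\in I$ at which $v_p(\ell_{p,i})$ is largest.
Then
\begin{equation}\label{e:valuation}
 v_p(\ell_{p,i}(n))\leq v_p(n-a_{p,i}),\qquad n\in I.
\end{equation}
Indeed, the left side is zero if $v_p(\beta)>0$.
Otherwise the right side equals $v_p(\ell_{p,i}(n)-\ell_{p,i}(a_{p,i}))$, and we apply the ultrametric inequality.

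Put $y=\exp(\sqrt{\log Y})$.
Discard the $n$ for which some $n-a_{p,i}$ is divisible by a power of $p$ exceeding $y$.
Also discard the $n$ within distance $\sqrt Y$ of a complex root of $f$.
This removes $O(dsY/y)$ integers.
By~\eqref{e:valuation}, every remaining $n$ to be counted satisfies
\[
 Y^{d/2}\leq|f(n)|\leq\prod_{i=1}^dw_i(n),
 \qquad w_i(n)=\prod_{p\in\mathcal P}p^{v_p(n-a_{p,i})}.
\]
Hence $w_i(n)\geq\sqrt Y$ for some $i$.
Since $w_i(n)$ is a product of prime powers at most $y$, it has a divisor $q$ with $\sqrt Y\leq q\leq y\sqrt Y\leq Y$, and $q$ has no prime factor above $y$.

Given $i$ and $q$, the congruences $n\equiv a_{p,i}\pmod{p^{v_p(q)}}$ determine $n$ modulo $q$, leaving at most $2Y/q$ choices.
With $\sigma=1/\log y$, Rankin's trick bounds the sum of $1/q$ over the possible $q$ by
\[
 Y^{-\sigma/2}\prod_{p\leq y}(1-p^{\sigma-1})^{-1}\ll\exp\bigl(-\tfrac12\sqrt{\log Y}\bigr)\log y.
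\]
Summing over $i$ proves the lemma.
\end{proof}

\section{Roots of products of units}\label{s:roots}

\subsection{Galois invariants of a unit}

Regard $\overline\QQ$ as a subfield of $\mathbb C$ and put $G=\Gal(\overline\QQ/\QQ)$.
We make the following choices once and for all.
For every odd prime $p$, let $\iota_p\in G$ be an element of an inertia group above $p$ with $\iota_p\sqrt p=-\sqrt p$.
Thus
\begin{equation}\label{e:inertia}
 \iota_p\sqrt n=(-1)^{v_p(n)}\sqrt n,\qquad n\in\ZZ\setminus\{0\}.
\end{equation}
Let $\rho_1,\rho_2\in G$ restrict to generators of $\Gal(\QQ(\sqrt{-1},\sqrt2)/\QQ)$.

Fix $r\geq1$, and put $N=2^{r-1}$ and $\zeta=e^{2\pi i/N}$.
For a nonsquare integer $D>0$, let $\vartheta_D$ be the positive real $N$-th root of $\varepsilon_D$.
For $g\in G$, define $s_D(g)=\pm1$ by $g\sqrt D=s_D(g)\sqrt D$.
Since $\varepsilon_D$ has norm $1$, we have $g\varepsilon_D=\varepsilon_D^{s_D(g)}$.
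Hence there is a unique $c_D(g)\in\ZZ/N\ZZ$ with
\begin{equation}\label{e:kummer}
 g\vartheta_D=\zeta^{c_D(g)}\vartheta_D^{s_D(g)}.
\end{equation}
Writing $g\zeta=\zeta^{\kappa(g)}$, we find
\begin{equation}\label{e:cocycle}
 c_D(gg')=\kappa(g)c_D(g')+s_D(g')c_D(g).
\end{equation}

By~\eqref{e:kummer}, the field $M_D=\QQ(\zeta,\vartheta_D)$ is Galois over $\QQ$.
It is obtained from $\QQ(\zeta,\sqrt D)$ by adjoining an $N$-th root of a unit.
Its degree is therefore a power of $2$, and it is unramified at every prime $p\nmid2D$.
In particular,
\begin{equation}\label{e:unramified}
 c_D(\iota_p)=0\qquad\text{for }p\nmid2D.
\end{equation}

\subsection{Coherent cubes}

Let $w$ be a positive integer, and let $p_{j,e}$, for $1\leq j\leq r$ and $e\in\{0,1\}$, be $2r$ distinct odd primes not dividing $w$.
Put
\[
 D_x=w\,p_{1,x_1}\cdots p_{r,x_r},\qquad x\in\{0,1\}^r,
\]
and abbreviate $\vartheta_{D_x},s_{D_x},c_{D_x}$ to $\vartheta_x,s_x,c_x$.
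We call the cube $(D_x)$ \emph{coherent} if each of the residues
\[
 c_x(\rho_1),\qquad c_x(\rho_2),\qquad
 c_x(\iota_{p_{j,x_j}})\quad(1\leq j\leq r),\qquad
 c_x(\iota_p)\quad(p\mid w,\ p\text{ odd})
\]
is independent of $x$.

For $J\subseteq\{1,\dots,r\}$, put $\psi_J(x)=\prod_{j\in J}(-1)^{x_j}$.
Let $J(g)$ be the set of $j$ for which $g$ changes the sign of $\sqrt{p_{j,0}p_{j,1}}$.
Then
\begin{equation}\label{e:signs}
 s_x(g)=s_{\mathbf0}(g)\psi_{J(g)}(x).
\end{equation}

\begin{lemma}\label{L:root}
If the cube is coherent, then $\eta=\prod_x\vartheta_x$ satisfies
\[
 g\eta=\prod_x\vartheta_x^{s_x(g)}\qquad\text{for every }g\in G.
\]
\end{lemma}

\begin{proof}
By~\eqref{e:kummer}, we must show that $\sum_xc_x(g)=0$ in $\ZZ/N\ZZ$.
Let $M$ be the compositum of the fields $M_{D_x}$.
The functions $s_x,c_x,\kappa$ factor through the finite $2$-group $\Gamma=\Gal(M/\QQ)$.

Let $\Sigma\subseteq\Gamma$ consist of the restrictions of $\rho_1,\rho_2$ and of the $\iota_p$ for odd primes $p$ dividing some $D_x$.
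We claim that $\Sigma$ generates $\Gamma$.
If not, then $\Sigma$ lies in a subgroup of index $2$, so it fixes a quadratic field $\QQ(\sqrt n)\subseteq M$ with $n$ squarefree.
An odd prime $p\mid n$ would ramify in $M$ and hence divide some $D_x$.
By~\eqref{e:inertia}, $\iota_p$ would then move $\sqrt n$.
Thus $n\in\{-1,2,-2\}$, and one of $\rho_1,\rho_2$ moves $\sqrt n$.
This contradiction proves the claim.

Let $\mathcal V$ be the additive group of functions $\{0,1\}^r\to\ZZ/N\ZZ$ generated by the products $\psi_J(x)\phi(x_j)$, with arbitrary $J$, $j$ and $\phi\colon\{0,1\}\to\ZZ/N\ZZ$.
When such a product is summed over $x$, each of the $r-1$ coordinates other than $x_j$ contributes a factor $0$ or $2$.
Since $N=2^{r-1}$, every function in $\mathcal V$ has sum zero.
Moreover, $\mathcal V$ is stable under multiplication by each $\psi_J$.

For $g\in\Sigma$, the function $x\mapsto c_x(g)$ depends on at most one coordinate, and so lies in $\mathcal V$.
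Indeed, if $g=\iota_{p_{j,e}}$, it is constant on $x_j=e$ by coherence, and zero on $x_j\ne e$ by~\eqref{e:unramified}.
For the other elements of $\Sigma$ it is constant.
By~\eqref{e:cocycle} and~\eqref{e:signs}, the set of $g\in\Gamma$ for which $x\mapsto c_x(g)$ lies in $\mathcal V$ is closed under multiplication.
It contains $\Sigma$, so it is all of the finite group $\Gamma$.
\end{proof}

\subsection{A lower bound}

\begin{proposition}\label{P:cube}
Let $(D_x)$ be a coherent cube and let $P\parallel w$ be an odd prime.
Suppose that $R\geq0$ and $R\leq R_{D_x}<R+1$ for all $x$.
Then
\[
 R\geq2^{r-2}(\log P-4).
\]
\end{proposition}

\begin{proof}
Put $F_0=\QQ(\sqrt{p_{j,0}p_{j,1}}:1\leq j\leq r)$ and $F=F_0(\sqrt{D_{\mathbf0}})$.
The field $F_0$ has degree $2^r$ and is unramified at $P$.
Hence $F$ has degree $2^{r+1}$, and $P$ has ramification index $2$ in $F$.
Since $F$ contains every $\sqrt{D_x}$, Lemma~\ref{L:root} shows that $\eta$ is a unit of $F$ whose conjugates are all positive.
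As $\eta>1$, the algebraic integer $\alpha=\eta-\eta^{-1}$ is nonzero.

By~\eqref{e:inertia} and Lemma~\ref{L:root}, we have $\iota_P\eta=\eta^{-1}$.
Since $F/\QQ$ is abelian, $\iota_P$ restricts to an element of the inertia group of every prime of $F$ above $P$.
Thus $\alpha=\eta-\iota_P\eta$ lies in each of these primes.
It follows that $P\mid\alpha^2$, and so
\begin{equation}\label{e:norm}
 \log|\Nm_{F/\QQ}\alpha|\geq2^r\log P.
\end{equation}

On the other hand, for $g\in\Gal(F/\QQ)$, Lemma~\ref{L:root} gives
\[
 \log|g\alpha|\leq|\log g\eta|
 =2^{1-r}\Bigl|\sum_xs_x(g)R_{D_x}\Bigr|
 \leq2^{1-r}R\,\Bigl|\sum_xs_x(g)\Bigr|+2.
\]
By~\eqref{e:signs}, the last sum is $\pm2^r$ for the two elements $g$ fixing $F_0$, and is zero for all others.
Summing over $g$, we obtain $\log|\Nm_{F/\QQ}\alpha|\leq4R+2^{r+2}$.
Comparison with~\eqref{e:norm} completes the proof.
\end{proof}

\section{The determinant method in short intervals}

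Throughout this section, $I\subseteq(X,2X]$ is a set of at most $Y$ consecutive integers, where $Y\geq2$.
We write $\varepsilon_D=t_D+u_D\sqrt D$.

\subsection{A determinant estimate}

For $k\geq1$, attach to each nonsquare $D\in I$ the vector
\[
 \mathbf v_D=(u_D,\ t_D,\ u_DD,\ t_DD,\ \dots,\ u_DD^{k-1},\ t_DD^{k-1})\in\ZZ^{2k}.
\]

\begin{lemma}\label{L:det}
Let $0\leq R\leq\theta\log X$, and let $D_1,\dots,D_{2k}\in I$ be nonsquares with $R\leq R_{D_i}<R+1$.
Then $\Delta=\det(\mathbf v_{D_1},\dots,\mathbf v_{D_{2k}})$ satisfies
\[
 |\Delta|\leq(9Y)^{2k^2}X^{\theta^2-k/2}.
\]
\end{lemma}

\begin{proof}
Put $z_i=\sqrt{D_i}$ and $\varepsilon_i=\varepsilon_{D_i}$.
We have $2t_{D_i}=\varepsilon_i+\varepsilon_i^{-1}$ and $2z_iu_{D_i}=\varepsilon_i-\varepsilon_i^{-1}$.
Hence
\[
 2z_i\mathbf v_{D_i}=\bigl(\varepsilon_iz_i^l-\varepsilon_i^{-1}(-z_i)^l\bigr)_{0\leq l<2k}.
\]
Multilinearity and Vandermonde's formula give
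\begin{equation}\label{e:vandermonde}
 |\Delta|\prod_{i=1}^{2k}2z_i\leq\sum_{\sigma\in\{\pm1\}^{2k}}\ \prod_i\varepsilon_i^{\sigma_i}\prod_{i<j}|\sigma_iz_i-\sigma_jz_j|.
\end{equation}

Consider a term with $k+a$ positive signs and $k-a$ negative signs.
Then $\prod_i\varepsilon_i^{\sigma_i}\leq e^{2k}X^{2|a|\theta}$.
There are $k^2-a^2$ pairs with opposite signs, each contributing at most $3X^{1/2}$.
There are $k^2-k+a^2$ pairs with equal signs, each contributing at most $YX^{-1/2}$.
The term is therefore at most
\[
 e^{2k}(3Y)^{2k^2}X^{2|a|\theta-a^2+k/2}\leq(9Y)^{2k^2}X^{\theta^2+k/2}.
\]
The sum in~\eqref{e:vandermonde} has $4^k$ terms, while $\prod_i2z_i\geq4^kX^k$.
\end{proof}

\subsection{Counting on the auxiliary curve}

We now choose
\begin{equation}\label{e:parameters}
 Y=\bigl\lceil\exp\bigl((51\LL)^2\bigr)\bigr\rceil,\qquad
 k=\Bigl\lfloor\frac{\log X}{10\log(9Y)}\Bigr\rfloor,\qquad
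 \theta=\frac{\sqrt k}2.
\end{equation}

\begin{proposition}\label{P:block}
The number of nonsquare $D\in I$ with $R_D\leq\theta\log X$ is $O(Y/(\log X)^{10})$.
\end{proposition}

\begin{proof}
For an integer $0\leq R\leq\theta\log X$, let $\mathcal S$ be the set of nonsquare $D\in I$ with $\lfloor R_D\rfloor=R$.
There are at most $(\log X)^2$ choices of $R$, so it suffices to prove $\#\mathcal S\ll Y/(\log X)^{12}$.
We may assume that $\#\mathcal S\geq2k$.

With the choices~\eqref{e:parameters}, the bound in Lemma~\ref{L:det} is at most $X^{k/5-k/4}<1$.
The determinants are integers, so they vanish.
Thus the vectors $\mathbf v_D$ with $D\in\mathcal S$ lie in a hyperplane.
In other words, there are $A,B\in\ZZ[T]$ of degree less than $k$, not both zero, such that
\begin{equation}\label{e:curve}
 A(D)t_D=B(D)u_D
\end{equation}
for all $D\in\mathcal S$.
Neither polynomial is zero, since otherwise the other would have $2k$ roots.
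The entries of $\mathbf v_D$ are at most $X^{O(k)}$.
By Cramer's rule, we may take the coefficients of $A$ and $B$ to have absolute value at most $X^{O(k^2)}$.

Divide $A$ and $B$ by their greatest common divisor in $\ZZ[T]$.
The coefficient bound persists by Gelfond's inequality~\cite[Lemma~1.6.11]{bg}, and~\eqref{e:curve} remains true after we remove fewer than $k$ elements from $\mathcal S$.
The ideal $(A,B)$ of $\ZZ[T]$ now contains an integer $E\ne0$ with
\[
 \log|E|\ll k^3\log X\leq(\log X)^4.
\]
Indeed, we can take $E=A$ if $A$ is constant, and the resultant of $A$ and $B$ otherwise.

Let $D\in\mathcal S$.
Since $\gcd(t_D,u_D)=1$, equation~\eqref{e:curve} gives $(B(D),A(D))=b(t_D,u_D)$ for an integer $b$, and $b$ divides $E$.
Put $f=B^2-TA^2$.
Pell's equation yields $f(D)=b^2$.
Thus $f(D)$ is nonzero, and its prime factors lie among the $O((\log X)^4)$ primes dividing $E$.
The degrees of $B^2$ and $TA^2$ have opposite parity, so $1\leq\deg f<2k\leq\log X$.
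Lemma~\ref{L:values} now gives
\[
 \#\mathcal S\ll(\log X)^5\,Ye^{-17\LL}=\frac Y{(\log X)^{12}}.
\]
This bound also absorbs the elements that were removed.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{T:many}}

If $m(D)\leq1$, the claim follows from $R_D>\frac12\log X$.
By Lemma~\ref{L:regular}, it is enough to bound the set $\mathcal B$ of regular $D\in(X,2X]$ with
\begin{equation}\label{e:bad}
 m(D)\geq2,\qquad R_D<\frac{2^{m(D)}\log X}{200\LL}.
\end{equation}
For each $D\in\mathcal B$, put $r=m(D)-1$, fix primes $q_1<\dots<q_{r+1}$ satisfying~\eqref{e:chain}, and write $D=wq_1\cdots q_r$.
The largest prime factor $P$ of $D$ exceeds $q_r$, so $P\parallel w$.

Define $c_D$ as in Section~\ref{s:roots}, using this value of $r$.
The \emph{type} of $D$ consists of the following data:
\begin{enumerate}
\item the integers $r$ and $R=\lfloor R_D\rfloor$;
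\item the powers of two $Q_j$ with $Q_j\leq q_j<2Q_j$, for $1\leq j\leq r$;
\item the residues $c_D(\rho_1),c_D(\rho_2),c_D(\iota_{q_1}),\dots,c_D(\iota_{q_r})$;
\item the list of residues $c_D(\iota_p)$, as $p$ runs through the odd primes dividing $w$ in increasing order.
\end{enumerate}
The primes themselves are not recorded.
Since $\omega(D)\leq20\LL$, a type has $O(\LL)$ entries.
Since $2^{m(D)}\leq\log X$, each entry has at most $(\log X)^2$ possible values.
There are therefore $\exp(O(\LL^2))$ types.

Suppose that some type contains at least $4X\exp(-\LL^3)$ elements.
On this type, the map $D\mapsto(q_1,\dots,q_r,w)$ is an injection into $A_1\times\dots\times A_r\times W$, where
\[
 A_j=\ZZ\cap[Q_j,2Q_j),\qquad W=\ZZ\cap[1,2X/(Q_1\cdots Q_r)].
\]
The product has at most $2X$ elements, so the image has density at least $\beta=2\exp(-\LL^3)$.
By~\eqref{e:chain},
\[
 \#A_j=Q_j>\tfrac12\exp(2^j\LL^3)\geq(2/\beta)^{2^{j-1}}.
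\]
Lemma~\ref{L:box} shows that the image contains a set $\prod_j\{p_{j,0},p_{j,1}\}\times\{w\}$ with $p_{j,0}\ne p_{j,1}$.

Every tuple in the image consists of $w$ and of distinct odd primes not dividing $w$.
Hence all $2r$ primes $p_{j,e}$ are distinct, and none divides $w$.
The resulting cube is coherent by (3) and (4).
Applying Proposition~\ref{P:cube} with the largest prime factor $P$ of $w$, we get
\[
 R\geq2^{r-2}\Bigl(\frac{\log X}{20\LL}-4\Bigr)\geq\frac{2^{r+1}\log X}{200\LL}.
\]
This contradicts~\eqref{e:bad}.
Therefore
\[
 \#\mathcal B\leq4X\exp\bigl(-\LL^3+O(\LL^2)\bigr)\ll\frac X{(\log X)^{10}},
\]
as required.\qed

\subsection{Proof of Theorem~\ref{T:local}}

Take $Y$ and $\theta$ as in~\eqref{e:parameters}, so that $\theta\asymp\sqrt{\log X}/\LL$.
With $C=2602$, we have $H\geq Y$.
Split the integers in $(X,X+H]$ into $O(H/Y)$ blocks of at most $Y$ consecutive integers, and apply Proposition~\ref{P:block} to each block.\qed

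\subsection{Proof of Theorem~\ref{T:main}}

By dyadic summation, it suffices to treat $X<D\leq2X$.
Apply Theorem~\ref{T:many}, together with Theorem~\ref{T:local} and Lemma~\ref{L:class} for $H=X$ and $\nu=1$.
Outside a set $\mathcal E$ with $\#\mathcal E\ll X/(\log X)^{10}$, every $D\in\mathcal D\cap(X,2X]$ satisfies
\begin{equation}\label{e:pointwise}
 h^+(D)\ll\frac{X^{1/2}\LL^2}{\log X}\min\bigl(2^{-m(D)},(\log X)^{-1/2}\bigr).
\end{equation}
Since $h^+(D)\ll X^{1/2}$, the set $\mathcal E$ contributes $O(X^{3/2}/(\log X)^{10})$.

Recall that $\lambda=1/\log4$, and put $\gamma=\log\log4/\log2$.
Then $0<\gamma<1$ and $2^{-\gamma}=\lambda$.
Using $\min(a,b)\leq a^\gamma b^{1-\gamma}$, we bound the minimum in~\eqref{e:pointwise} by $\lambda^{m(D)}(\log X)^{-(1-\gamma)/2}$.
By Lemma~\ref{L:mean}, the discriminants outside $\mathcal E$ contribute
\[
 \ll\frac{X^{3/2}\LL^{2+3(1-\lambda)}}{(\log X)^{2-\lambda+(1-\gamma)/2}}.
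\]
Here $3(1-\lambda)<1$.
Since $1-\gamma=-\log\log2/\log2$, we also have
\[
 2-\lambda+\frac{1-\gamma}2=2-\frac{1+\log\log2}{2\log2}=\frac{3+\delta}2.
\]
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{T:weighted}}

Again we may restrict to $X<D\leq2X$.
By~\eqref{e:pointwise} and the second estimate in Lemma~\ref{L:mean}, the discriminants outside $\mathcal E$ contribute $O(X^{3/2}\LL^6/\log X)$.
By~\eqref{e:ht}, we have $\sum_{D\leq2X}4^{\omega(D)}\ll X(\log X)^3$.
The Cauchy--Schwarz inequality therefore gives
\[
 \sum_{D\in\mathcal E}2^{\omega(D)}h^+(D)\ll X^{1/2}\bigl(X(\log X)^3\,\#\mathcal E\bigr)^{1/2}\ll\frac{X^{3/2}}{(\log X)^{7/2}},
\]
which is acceptable.\qed

\subsection{Proof of Theorem~\ref{T:short}}

We may assume that $X$ is large in terms of $\nu$.
By Lemma~\ref{L:class} and Theorem~\ref{T:local}, all but $O_\nu(H/(\log X)^{10})$ discriminants in $(X,X+H]$ satisfy
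\[
 h^+(D)\ll_\nu\frac{X^{1/2}\LL^2}{(\log X)^{3/2}}.
\]
Each of the remaining discriminants contributes $O(X^{1/2})$.
Summing these bounds completes the proof.\qed

\end{document}
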